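# An Index Theorem for Deadlines: What to Try and When to Drop It

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent needs a solution by a deadline. She has any number of independent approaches, which may be risky, take several stages, and generate further approaches. We construct an index that ranks them without reference to the deadline. If the resulting rule may finish the run under way at the deadline, it fails no more often than the optimal policy, for every deadline at once. Without overtime, its failure probability is within a factor of the optimum that depends only on single runs. These results require a regularity condition that holds after truncation at any finite depth. The bounds are sharp, and any ranking that contradicts the index, as Gittins indices can, loses an exponential factor. The index also limits how far exactly optimal policies stray under time pressure.

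> Depend upon it, Sir, when a man knows he is to be hanged in a fortnight, it concentrates his mind wonderfully.
> — *Samuel Johnson, in Boswell's Life of Johnson.*

## 1 Introduction

Most research is done against a clock. Take a founder who has a year to deliver a working product. Some of her ideas could work tomorrow but may be flawed. Others need months of preparation. She can also look for ideas she does not yet have. Each week of work tells her something about the approach she spent it on.

Which approach should she try next? When should she drop it? How much do the answers depend on the date by which she must deliver?

With exponential discounting and no deadline, Gittins and Jones (1974) answer the first two questions. Each approach gets a number computed from that approach alone, and she works on the highest. Carnehl and Schneider (2021) show how a deadline upsets this logic. With one arm for *doing* and one for *thinking*, their agent may do, then think, and then return to doing for a last "Hail Mary." Their solution follows a one-dimensional state up to the first arrival. It leaves open what replaces the index when there are many approaches and news keeps arriving.

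Our first contribution is an index theorem for this problem. The *deadline index* of an approach is, up to a supremum, the largest $\theta$ for which some plan for working on it, of random length $\sigma$, satisfies
$$\mathbb E\big[e^{\theta\sigma};\ \text{the plan fails}\big]\le 1 .$$
Working on the highest index divides time into *runs*. A run is one attempt together with the pursuit of any good news it brings. We show that this rule begins its winning run stochastically no later than any policy finds a solution. In particular, if runs last at most $\Delta$ periods, then for every $T$ the rule is at least as likely to succeed by $T+\Delta-1$ as the best policy for deadline $T$ is to succeed by $T$. No policy can guarantee a shorter delay, and no ranking that contradicts the index guarantees a bounded one.

Our second contribution concerns hard deadlines. The rule's failure probability is at most $K$ times the minimum, where $K$ depends on neither the deadline nor the number of approaches. The same constant restricts exactly optimal behavior under any bounded time preference. Conditional on failure, the expected total amount by which the chosen indices fall short of the price of time is at most $K-1$. Hail Marys are thus an effect of bounded size.

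Our third contribution applies the index to thinking and doing. We find the threshold at which an agent with an unlimited supply of ideas should think. We also show that the Gittins index leans toward doing, relative to the deadline index, in every environment we consider.

**Related Literature.** The model is a branching bandit (Weiss, 1988) that stops at the first success. It includes the search for new arms that Fershtman and Pavan study with an infinite horizon. Dumitriu, Tetali, and Winkler (2003) minimize the expected time to a first success. Denardo, Park, and Rothblum (2007) obtain priority rules for exponential utility with a fixed coefficient. Here the coefficient is itself the index. Berry and Fristedt (1985) show that the exact Gittins–Jones theorem is essentially confined to geometric discounting.

For finite horizons, Goel, Khanna, and Null (2009), Gupta et al. (2011), Guha and Munagala (2013), Ma (2018), and Guha (2026) secure constant fractions of the optimal expected reward in various bandit models. Guarantees of that kind do not control a small failure probability. Ashkenazi-Golan et al. (2020) compare failure probabilities at long horizons in a fixed Markov decision process. Our bounds hold at every horizon, uniformly in the number of arms.

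We build on three known ideas. The running minimum of the index is Weber's (1992) prevailing charge, which we use to define a change of measure. Letting a greedy rule overrun by one item goes back to Dantzig (1957), and Shperberg et al. (2019) use log failure probability per unit of time as a greedy score. Finally, the root of an exponential moment equation is the adjustment coefficient of ruin theory. It underlies the riskiness index of Aumann and Serrano (2008) and the tails of restarted jobs in Asmussen et al. (2008). To our knowledge, the resulting bandit index and Theorems 1 and 2 are new.

**Roadmap.** Section 2 describes the model and Section 3 states the results. Section 4 applies them to thinking and doing. Section 5 examines the assumptions, and Section 6 concludes. Proofs are in the appendix.

## 2 Model

**Setting.** Time is discrete, $t=1,2,\dots$. The agent holds a finite *portfolio* $S$ of *tasks*. Each task has an observed state in a countable set $X$. In each period she works on one task.

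Work on a task in state $x$ solves the problem with probability $1-q(x)$. Otherwise the task is replaced by a finite, possibly empty, list $Y$ of tasks. The list $Y$ occurs with probability $p(Y|x)$, where $\sum_Yp(Y|x)=q(x)$. Outcomes are independent given the states, and the other tasks stay as they are.

We call $(X,p)$ the *technology* and $h(x):=-\ln q(x)$ the *hazard* of $x$. Hazards are bounded. Every portfolio contains an idle task, which never succeeds and is replaced by itself.

A policy may randomize and may use the whole history. Let $\tau$ be the period in which the solution arrives. For a deadline $T$, write
$$F^\pi(S,T):=\mathbb P^\pi(\tau>T),\qquad F^*(S,T):=\min_\pi F^\pi(S,T).$$
Section 3.4 adds effort costs and discounting.

### 2.1 Examples

**Example 1 (Ordinary arms).** If every list has at most one element, each approach is a Markov chain. Its state can record beliefs, completed stages, or its entire history.

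**Example 2 (Doing).** A task is a *doing task* if none of its possible descendants has a higher hazard. An exponential bandit of unknown quality, observed on a time grid, consists of doing tasks. A *safe task* is a doing task that is replaced by itself after each failure.

**Example 3 (Thinking and converting).** Besides doing tasks, the agent has a thinking task that never solves the problem. With probability $e^{-\mu}$ it is unchanged. Otherwise it turns into a safe task with hazard $\nu$. This is the leading example of Carnehl and Schneider on a time grid, with a common prize and cost.

**Example 4 (A stream of ideas).** The thinking task never solves the problem and always remains available. With probability $m$ it also produces an idea, drawn from a countable set of types. An idea is a sequence of doing tasks with hazards $h_1\ge h_2\ge\cdots$ that tend to zero. The agent can return to any idea.

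## 3 Analysis

We first derive the index from a benchmark. We then state the index theorem, show that its bounds are sharp, and turn to exactly optimal policies.

### 3.1 Benchmark

A *trial* of $x$ is a policy that starts from $x$ alone, together with a bounded stopping time $\sigma\ge1$. For $\theta\ge0$, define
$$\varphi_\theta(x):=\inf_{\text{trials}}\mathbb E\big[e^{\theta\sigma};\tau>\sigma\big],\qquad \psi_\theta(x):=\min\{1,\varphi_\theta(x)\},\qquad \Psi_\theta(S):=\prod_{x\in S}\psi_\theta(x).$$

**Proposition 1 (A safe alternative).** *For all $S$, $T$, and $\theta\ge0$,*
$$F^*(S,T)\ge e^{-\theta T}\Psi_\theta(S).\tag{1}$$
*If $S$ contains a safe task with hazard $\theta$, then $e^{\theta T}F^*(S,T)\to\Psi_\theta(S)$ as $T\to\infty$.*

A failed trial takes $\sigma$ periods from the safe task and so multiplies the probability of eventual failure by $e^{\theta\sigma}$. A successful trial multiplies it by zero. The trial is worthwhile if the expected multiplier is below one. This suggests ranking a task by the safe hazard at which it breaks even.

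**Definition.** The *deadline index* of $x$ is
$$\gamma(x):=\sup\big\{\theta\ge0:\ \mathbb E[e^{\theta\sigma};\tau>\sigma]\le1\text{ for some trial of }x\big\}.$$

### 3.2 The Index Theorem

The *index rule*, denoted $I$, works on a task with the highest index and breaks ties by a fixed order on $X$.

The task $x$ chosen in period 1 opens a *run*. The run continues as long as the problem is unsolved and some available task has an index strictly above $\gamma(x)$. The next task chosen opens the next run, and so on. A run uses only its opening task and that task's descendants.

**Assumption 1 (Regularity).** $\varphi_{\gamma(x)}(x)=1$ for every $x$.

The assumption says that a task breaks even exactly at its index. It holds whenever the technology has *finite depth*, meaning that each task other than the idle one has a bounded number of generations of descendants (Lemma 1). Deleting all tasks beyond generation $n$ changes nothing for deadlines $T\le n$. Hence, given an upper bound on the deadline, every technology is equivalent to a regular one.

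Let $\bar F^I(S,T)$ be the probability that a run is under way in period $T$ and eventually ends with the problem unsolved. For the run opened by $x$, of length $\sigma$, set
$$\kappa_k:=\sup_x e^{\gamma(x)k}\,\mathbb P_x(\sigma\ge k,\ \tau>k),\qquad K:=\sum_{k\ge1}\kappa_k .$$
If depth is finite or $K<\infty$, runs are almost surely finite. Then $1-\bar F^I(S,T)$ is the success probability of an agent who may finish the run she is in at the deadline.

**Theorem 1 (Index theorem for deadlines).** *Under Assumption 1, the function $L$ defined in (4) satisfies the following for every portfolio $S$ and every $T\ge1$.*

1. *$\bar F^I(S,T)\le L(S,T)\le F^*(S,T)$.*
2. *If no run lasts more than $\Delta$ periods, then $F^I(S,T+\Delta-1)\le F^*(S,T)$.*
3. *$F^I(S,T)\le K\,L(S,T)\le K\,F^*(S,T)$.*

The policy behind $F^*$ knows $T$ and changes with it. The index rule is the same for all $T$. Part 2 therefore says that its solution time, less $\Delta-1$, is stochastically smaller than that of every policy.

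The intuition is as follows. Give each task a *level*, the lowest index found on the task or any of its ancestors. We construct an auxiliary world in which nothing succeeds, and in which news is reweighted so that a completed run is worth exactly a safe task at its level.

In that world, working on a task earns its level as hazard. A policy collects the full amount if it leaves no run unfinished, and at most that amount otherwise. Levels fall along every line of descent, so the index rule collects them in decreasing order. Its first $T$ levels are the $T$ largest, on every path and for every $T$. Only the run cut off by the deadline is left unaccounted for.

The next two results apply the argument to two standard classes of problems.

**Proposition 2 (Finitely many states).** *Let $X$ be finite.*

1. *Under Assumption 1, $K<\infty$.*
2. *Without Assumption 1, there are a tie-breaking order and a constant $C$ such that $F^I(S,T)\le C\,T^{|X|}F^*(S,T)$ for all $S$ and $T\ge1$.*

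Thus, with finitely many states, the rule always attains the optimal exponential rate of failure, however the portfolio grows with the deadline.

**Proposition 3 (Arbitrary ordinary arms).** *In Example 1, fix $T$ and truncate each arm after $T$ uses. With no further assumption, the index rule of the truncated technology satisfies*
$$F^I(S,2T-1)\le F^*(S,T).$$
*For finite chains with rational data, the rule can be computed exactly in time polynomial in $T$ and the input length.*

### 3.3 Sharpness

**Proposition 4.**

1. *(The delay.) For every $\Delta\ge2$ there is a regular problem with runs of at most $\Delta$ periods in which every policy $\pi$ has $F^\pi(S,T+\Delta-2)>F^*(S,T)$ for some $T$.*
2. *(The index.) Suppose a fixed priority rule $\pi$ ranks $x$ above $y$ although $\gamma(x)<\gamma(y)$. Let $S^T$ contain $T$ copies of each. Then*
$$\liminf_{T\to\infty}\frac1T\ln\frac{F^\pi(S^T,T)}{F^*(S^T,T)}\ge\gamma(y)-\gamma(x).$$
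3. *(The constant.) In Example 3 with any $\nu>\mu>0$, the ratio $F^I/F^*$ comes arbitrarily close to $K$ for suitable doing tasks and deadlines.*

By part 2, a ranking with a guarantee like those in Theorem 1 must agree with $\gamma$ up to ties.

Gittins indices need not agree with it. Let $x$ be a single attempt that succeeds with probability $3/4$. Let $y$ need one period of preparation and then succeed with probability $1-\varepsilon$, where $\varepsilon<1/16$. For every discount factor, the Gittins index, given in (3) below, is $3/4$ for $x$ and less than $1/2$ for $y$. With $T$ copies of each, the Gittins rule fails with probability $4^{-T}$. The index rule fails with probability $\varepsilon^{\lfloor T/2\rfloor}$.

### 3.4 A Necessary Condition for Optimal Policies

Let the agent suffer any bounded, nondecreasing, nonconstant loss from the solution time, with never solving valued at the limit. Up to a positive affine transformation, her expected loss is $\mathbb P(\tau>N)$ for an independent and unobserved random deadline $N\ge1$.

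Discounting corresponds to a geometric $N$. The objective of Carnehl and Schneider, $B\,\mathbb P(\tau\le T)-c\,\mathbb E\min\{\tau,T\}$, corresponds to weight $c$ on each $n<T$ and weight $B$ on $T$. Averaging part 3 of Theorem 1 over $N$ shows that the index rule is within the factor $K$ of the minimal $\mathbb P(\tau>N)$ for all these preferences.

Let $S_t$ be the portfolio at the start of period $t$ and $x_t$ the task chosen. Define the *price of time*
$$r_t:=\ln\frac{\sum_{n\ge t}\mathbb P(N=n)\,L(S_t,n-t)}{\sum_{n\ge t}\mathbb P(N=n)\,L(S_t,n-t+1)} .$$
It measures how much the lower bound rises if one period is lost. For a fixed deadline, it is a weighted exponential mean of the level that the index rule would reach in the last period.

**Theorem 2 (Bounded departures).** *Suppose Assumption 1 holds and $K<\infty$. For every portfolio and every $N$, every policy that minimizes $\mathbb P(\tau>N)$ satisfies*
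$$\mathbb E\Big[\sum_{t=1}^{N}\big(r_t-\gamma(x_t)\big)^+\ \Big|\ \tau>N\Big]\le K-1 .$$

An optimizing agent may work on a task whose index is below the price of time, for instance because she could not finish a better run. The theorem bounds the total of these concessions independently of the horizon.

## 4 Application: Thinking and Doing

### 4.1 When to Think

**Proposition 5.** *The technologies in Example 3 with $\nu>\mu$ and in Example 4 are regular. Moreover:*

1. *A doing task has index $h(x)$, and its run lasts one period.*
2. *In Example 3 with $\nu>\mu$, thinking has index $\mu$, and*
$$K=e^\mu+\frac{e^\mu-1}{e^{\nu-\mu}-1}.$$
3. *In Example 4, the index of thinking is the unique root $\theta^*$ of*
$$1-e^{-\theta}=m\,\mathbb E\Big[1-\exp\Big(-\sum_{a\ge1}(h_a-\theta)^+\Big)\Big],\tag{2}$$
*where the expectation is over the type of a new idea.*

Part 3 gives a simple prescription. The founder works on her best idea while its hazard exceeds $\theta^*$, and otherwise she thinks. A run of thinking lasts one period, plus the time for which a new idea stays above $\theta^*$. If that time is at most $d$, she trails the optimal policy for any deadline by at most $d$ periods, however many ideas she goes through.

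### 4.2 Implications

**False starts.** For a discount factor $\delta\in(0,1]$, the Gittins index for a first success is
$$G_\delta(x):=\sup_{\text{trials}}\frac{\mathbb E\sum_{t=1}^{\min\{\sigma,\tau\}}\delta^t\,(1-q(x_t))}{\mathbb E\sum_{t=1}^{\min\{\sigma,\tau\}}\delta^t}.\tag{3}$$

**Proposition 6.** *In every technology, $G_\delta(x)\le1-e^{-\gamma(x)}$ for all $x$ and $\delta$, with equality for doing tasks.*

Whenever the Gittins index prefers some task to a doing task, so does the deadline index. The example in Section 3.3 shows that the converse fails. A founder who economizes on expected time therefore stays with her ready ideas at least as long as the index rule does.

In the continuous-time version of Example 3, Carnehl and Schneider's infinite-horizon agent keeps doing until her success rate falls to $\mu\nu/(\mu+\nu)$. For $\nu>\mu$, the index rule stops at $\mu$.

**Hail Marys.** In Example 3 with $\nu>\mu$, an unlimited supply of work at level at least $\mu$ is always available. Hence $r_t\ge\mu$. By Theorem 2, the sum of $(\mu-h(x_t))^+$ over the doing periods of an optimal policy has conditional mean at most $K-1$.

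As periods shrink at fixed rates, $K$ tends to $\nu/(\nu-\mu)$ and this bound tends to $\mu/(\nu-\mu)$. The bound holds for any number of doing arms and any priors, prize, cost, and deadline. Large gambles of this kind thus require conversion that is not much faster than thinking.

## 5 Discussion of Modeling Choices

**A Single Solution.** The results extend to bandits with cumulative rewards and constant absolute risk aversion $\alpha>0$. Suppose work on $x$ pays a uniformly bounded reward $R\ge0$ and yields a list $Y$. Set $p(Y|x)=\mathbb E_x[e^{-\alpha R};Y]$. The minimal value of $\mathbb E\exp(-\alpha\sum_{t\le T}R_t)$ then solves the same Bellman equation as $F^*$. Under Assumption 1, the certainty equivalent of the index rule is within $(\ln K)/\alpha$ of the optimum at every horizon.

**Regularity.** Assumption 1 can fail only if the index is approached by ever longer trials. This happens in Example 3 when $\nu\le\mu$. Truncation restores the assumption, but the index then depends on the depth chosen. Proposition 2(2) and Proposition 3 do not require it.

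**Long Runs.** The index rule is in general not exactly optimal at a hard deadline. Theorem 1 is most informative when runs are short relative to the horizon. When one run can fill the horizon, exact switching times still require an analysis like that of Carnehl and Schneider. We also model conversion explicitly, and so do not cover all their reduced-form values of progress.

**Independence.** Work on one task reveals nothing about the other tasks in the portfolio. This excludes learning about a common difficulty, as in Wu (2026).

## 6 Final Remarks

Approaches can be ranked one at a time even under a deadline. The appropriate ranking compares each with a safe alternative by its effect on the probability of failure. Knowing the deadline is worth at most the time needed to finish one run. Whether a comparable result holds for correlated approaches remains open.

# Appendix

## A The Auxiliary Measure

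### A.1 Notation

For $v:X\to[0,1]$, write $(Mv)(x):=\sum_Yp(Y|x)\prod_{y\in Y}v(y)$. The operator $M$ is monotone.

View tasks as nodes of a forest. The roots are the tasks in $S$, and the children of a node are the tasks that replace it. A node $v$ with state $x_v$ has *level* and *weight*
$$\ell_v:=\min\{\gamma(x_u):u=v\text{ or }u\text{ is an ancestor of }v\},\qquad w_v:=\psi_{\ell_v}(x_v)\in[0,1].$$

A *record* $H$ is a finite set of nodes that contains the ancestors of its members, together with the list of children of each member. Let $\partial H$ be the portfolio left after the nodes in $H$ have failed. Put
$$\ell(H):=\sum_{v\in H}\ell_v,\qquad P(H):=\prod_{v\in H}p(Y_v|x_v).$$
Under a deterministic policy, an unsuccessful history with record $H$ has probability $P(H)$.

### A.2 Construction

Suppose Assumption 1 holds. Lemma 1 below gives three facts.

- If $\ell_v=\gamma(x_v)$, then $w_v=1$. In particular, roots have weight one.
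- If $z$ is a child of $v$, then $w_z=\psi_{\ell_v}(x_z)$. Either $\ell_z=\ell_v$ or both sides equal one.
- Since $\ell_v\le\gamma(x_v)$, we have $w_v=\varphi_{\ell_v}(x_v)=e^{\ell_v}\sum_Yp(Y|x_v)\Psi_{\ell_v}(Y)$. The case $\ell_v=\gamma(x_v)$ uses Assumption 1.

Define a probability measure $Q$ on forests, generation by generation. Independently of the other nodes in its generation, $v$ receives the children $Y$ with probability
$$e^{\ell_v}\,p(Y|x_v)\,\Psi_{\ell_v}(Y)/w_v .$$
These probabilities sum to one, and nodes of weight zero never appear. No task succeeds under $Q$. The measure depends on neither the policy nor the deadline.

Let $A_T$ be the largest value of $\ell(H)$ over the records with $T$ nodes in the realized forest. Such records exist because of the idle task, and they lie in the first $T$ generations. Replacing a node by a missing ancestor cannot lower a sum of levels. So $A_T$ is also the largest sum of the levels of any $T$ nodes. Define
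$$L(S,T):=\mathbb E_Q\big[e^{-A_T}\big],\qquad L(S,0)=1.\tag{4}$$

## B Key Lemmata

Lemma 1 describes a single task. Lemma 2 compares $P$ with $Q$. Lemma 3 shows that the index rule collects the largest levels. Lemma 4 measures the cost of one departure from it. Lemmata 2–4 use Assumption 1.

**Lemma 1.**

1. *$\varphi_\theta=e^\theta M\psi_\theta$, and $\psi_\theta$ is the largest $v:X\to[0,1]$ with $v\le e^\theta Mv$.*
2. *The index is bounded, and $\varphi_\theta(x)<1$ if and only if $\theta<\gamma(x)$.*
3. *Finite depth implies Assumption 1.*

*Proof.* (1) Let $v_0=1$ and $v_{n+1}=\min\{1,e^\theta Mv_n\}$. The sequence decreases. By dominated convergence, its limit satisfies $v_\infty=\min\{1,e^\theta Mv_\infty\}$. By induction, every $v\le1$ with $v\le e^\theta Mv$ lies below each $v_n$, and hence below $v_\infty$.

Under any policy, the process
$$Z_t:=e^{\theta t}\,\mathbf 1\{\tau>t\}\prod_{y\in S_{t+1}}v_\infty(y)\tag{5}$$
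is a submartingale. So every trial of $x$ has
$$\mathbb E[e^{\theta\sigma};\tau>\sigma]\ge\mathbb EZ_\sigma\ge\mathbb EZ_1=e^\theta Mv_\infty(x).$$

Conversely, suppose $\psi_\theta\le v_n$, as is true for $n=0$. Work on $x$ once. For lists $Y$ in a finite set that carries all but $\varepsilon$ of the mass, go through the members $y$ of $Y$ in turn. Skip $y$ if $\psi_\theta(y)=1$, and otherwise carry out a nearly optimal trial of $y$. For the other lists, stop.

This is a bounded trial, and by independence the multipliers of the members multiply. Letting the errors vanish gives $\varphi_\theta\le e^\theta Mv_n$, and thus $\psi_\theta\le v_{n+1}$. In the limit, $\varphi_\theta=e^\theta Mv_\infty$ and $\psi_\theta=v_\infty$.

(2) For a fixed trial, $\mathbb E[e^{\theta\sigma};\tau>\sigma]$ is continuous and strictly increasing in $\theta$, and it is at most one at $\theta=0$. At $\theta=\sup h$ it is at least one, because $e^{\theta t}\mathbf 1\{\tau>t\}$ is then a submartingale. It therefore equals one at a unique root. The index is the supremum of these roots, and both claims follow.

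(3) By part 1, induction on depth, and dominated convergence, $\varphi_\theta(x)$ is continuous in $\theta$. Together with $\varphi_0\le1$, part 2 gives $\varphi_{\gamma(x)}(x)=1$. The idle task has $\varphi_\theta=e^\theta$ and index zero. ∎

**Lemma 2.** *For every record $H$,*
$$Q(H)=P(H)\,e^{\ell(H)}\prod_{z\in\partial H}w_z .$$

*Proof.* Both sides equal one for the empty record. Now add a node $v\in\partial H$ with children $Y$.

If $w_v>0$, both sides are multiplied by $e^{\ell_v}p(Y|x_v)\Psi_{\ell_v}(Y)/w_v$. If $w_v=0$, both sides were zero. They remain zero because $p(Y|x_v)\Psi_{\ell_v}(Y)=0$ for every $Y$. ∎

**Lemma 3.** *Apply the index rule to any forest, letting every task fail. Let $H_t$ be its record after $t$ periods.*

1. *If $t=0$ or a run ends in period $t$, every $z\in\partial H_t$ has $\ell_z=\gamma(x_z)$ and $w_z=1$.*
2. *The levels of the chosen nodes are nonincreasing, and $\ell(H_t)=A_t$ for all $t$.*

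*Proof.* Part 1 holds at $t=0$. Suppose it holds when a run opens at index $\theta$. All available nodes then have index and level at most $\theta$, and the opening node has level $\theta$.

Consider a child of a node of level $\theta$. If its index exceeds $\theta$, its level is $\theta$. Otherwise its level equals its index. The run works only on children of the first kind and ends when none is left. This proves part 1 by induction.

It also shows that the rule always chooses an available node of highest level. Every unchosen node is available or descends from an available node, and levels do not rise along a path. So each chosen node has the highest level among all nodes not yet chosen. This proves part 2. ∎

Lemmata 2 and 3 give
$$P(H)=Q(H)\,e^{-A_{|H|}}\quad\text{for every record of the index rule at the end of a run.}\tag{6}$$
Here $A_{|H|}=\ell(H)$ is determined by $H$. Applying (6) to the single run opened by $x$ gives
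$$\mathbb E_x\big[e^{\gamma(x)\sigma};\ \sigma<\infty,\ \tau>\sigma\big]=Q(\sigma<\infty)\le1.\tag{7}$$

**Lemma 4.** *Let $x\in S$ and $n\ge1$, and let $S^Y$ be $S$ with $x$ replaced by $Y$. Then*
$$\sum_Yp(Y|x)\,L(S^Y,n-1)\ \ge\ \max\big\{L(S,n),\ e^{-\gamma(x)}L(S,n-1)\big\}.$$

*Proof.* In the forest of $S$, let $A'$ be the largest sum of $n-1$ levels among the nodes other than the root $x$. Then $\gamma(x)+A'\le A_n$ and $A'\le A_{n-1}$. It therefore suffices to bound the left side below by $\mathbb E_Q[e^{-\gamma(x)-A'}]$.

Let $H$ range over the records that consist of the first $n-1$ generations of a forest with roots $S^Y$. For an assignment $\lambda$ of levels to $H\cup\partial H$, put
$$W_H(\lambda):=\exp\big(\text{sum of }\lambda_v\text{ over }H\text{, omitting the }n-1\text{ largest}\big)\prod_{z\in\partial H}\psi_{\lambda_z}(x_z).$$
This is nondecreasing in each coordinate of $\lambda$.

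Let $\ell'$ be the levels computed from the roots $S^Y$, and $\ell$ those computed from the roots $S$. Removing an ancestor can only raise a level, so $\ell'\ge\ell$. Apply Lemma 2 to $H$ for the portfolio $S^Y$, and to $\{x\}\cup H$ for the portfolio $S$. This yields
$$L(S^Y,n-1)=\sum_HP(H)\,W_H(\ell'),$$
$$\mathbb E_Q\big[e^{-\gamma(x)-A'}\big]=\sum_Yp(Y|x)\sum_HP(H)\,W_H(\ell).$$
The claim follows from $W_H(\ell')\ge W_H(\ell)$. ∎

## C Proofs of Statements in the Main Text

### C.1 Proof of Proposition 1

The submartingale (5) starts at $\Psi_\theta(S)$ and satisfies $Z_T\le e^{\theta T}\mathbf 1\{\tau>T\}$. This gives (1).

For the limit, carry out a nearly optimal trial of each $x\in S$ with $\psi_\theta(x)<1$, and then use the safe task, which has $\psi_\theta=1$. For large $T$ the trials fit before the deadline. The failure probability is then $e^{-\theta T}$ times the product of their multipliers, which is arbitrarily close to $\Psi_\theta(S)$. ∎

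### C.2 Proof of Theorem 1

**Step 1. No policy beats $L$.** It suffices to consider deterministic policies. Such a policy selects exactly one record $H$ with $T$ nodes in each forest. Sum over its records. Since weights are at most one, Lemma 2 gives
$$F^\pi(S,T)=\sum_HP(H)\ge\sum_HQ(H)\,e^{-\ell(H)}\ge\mathbb E_Q\big[e^{-A_T}\big].$$

**Step 2. Finishing the run.** Let $\rho\ge T$ be the last period of the run under way in period $T$. Summing (6) over the possible records at $\rho$ gives
$$\bar F^I(S,T)=\mathbb E_Q\big[e^{-A_\rho};\rho<\infty\big]\le\mathbb E_Q\big[e^{-A_T}\big].$$
This proves part 1. If runs last at most $\Delta$ periods, then $\rho\le T+\Delta-1$, which proves part 2.

**Step 3. The hard deadline.** Split the event $\{\tau>T\}$ according to the record $H$ that precedes the run under way in period $T$. Let $t=|H|<T$, and let $x$ open that run. The contribution of $H$ is
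$$P(H)\,\mathbb P_x(\sigma\ge T-t,\ \tau>T-t)\le\kappa_{T-t}\,Q(H)\,e^{-A_t-(T-t)\gamma(x)},$$
by (6) and the definition of $\kappa_{T-t}$. By Lemma 3, $A_T\le A_t+(T-t)\gamma(x)$ on every forest that extends $H$.

For fixed $t$ these records are disjoint events, so their contributions total at most $\kappa_{T-t}L(S,T)$. Summing over $t$ proves part 3. ∎

### C.3 Proof of Proposition 2

Partition $X$ into classes $X_1,\dots,X_J$ in decreasing order of priority, with constant indices $\theta_1\ge\dots\ge\theta_J$. Let $U_j=X_1\cup\dots\cup X_j$.

Cut play into successive *blocks*. A block opened in $X_j$ continues while a task in $U_{j-1}$ is available. The priorities at which blocks open never rise. Call the partition *admissible* if, for each $j$, every block opened in $X_j$ satisfies
$$\mathbb E\big[e^{\theta_j\sigma};\ \sigma<\infty,\ \tau>\sigma\big]\le1.\tag{8}$$

**Step 1. Tails.** Take an admissible partition. Let $f_j(k)$ be the supremum over portfolios of the probability that the first $k$ periods fail and use only tasks in $U_j$. Then $f_j(0)=1$, and $f_0(k)=0$ for $k\ge1$.

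Sample $e^{\theta_jt}\mathbf 1\{\tau>t\}$ at the ends of the blocks opened in $U_j$, giving it value zero if a block never ends. By (8), this is a nonnegative supermartingale. So such a block ends unsolved in period $t$ with probability at most $e^{-\theta_jt}$. Splitting at the start of the block under way in period $k$ gives
$$f_j(k)\le\sum_{t=0}^{k-1}e^{-\theta_jt}f_{j-1}(k-t-1).$$
By induction, $f_j(k)\le C(k+1)^{j-1}e^{-\theta_jk}$. If the $\theta_j$ are distinct, the sums are geometric and $f_j(k)\le Ce^{-\theta_jk}$.

**Step 2. Part 1.** Take the level sets of $\gamma$ as classes. Blocks are then runs, and (7) gives admissibility. We have $\kappa_k\le\max_je^{\theta_jk}f_{j-1}(k-1)$, which decays geometrically.

**Step 3. An admissible order always exists.** We choose singleton classes one at a time. Let $U$ be the set of states already chosen. Let $\theta$ be the highest index outside $U$, and let $E$ be the set of states outside $U$ with that index.

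Starting from $z$ alone, work on $z$ and continue by priority while a task in $U$ is available. Let $\sigma$ be the length of this play. For $0\le\eta\le\theta$, let
$$g_\eta(z):=\mathbb E[e^{\eta\sigma};\ \sigma<\infty,\ \tau>\sigma].$$
Set $u=g_\eta$ on $U$ and $u=1$ elsewhere. For $z\in U$ the play is a succession of blocks satisfying (8), so $u\le1$. The set of nodes used in a play that ends unsolved does not depend on their order. Independence therefore gives $g_\eta=e^\eta Mu$.

Suppose $g_\theta>1$ throughout $E$. Then $\theta>0$. By monotone convergence, $g_\eta>1$ on $E$ for some $\eta<\theta$ that exceeds every index below $\theta$.

Let $v=\max\{u,\psi_\eta\}$. On $U\cup E$ we have $u\le g_\eta\le e^\eta Mv$. At all other states $v=\psi_\eta=1$. Everywhere, $\psi_\eta\le e^\eta M\psi_\eta\le e^\eta Mv$. Hence $v\le e^\eta Mv$, and Lemma 1(1) gives $v\le\psi_\eta$. So $\psi_\eta=1$ on $E$, contradicting Lemma 1(2).

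Some $z\in E$ thus has $g_\theta(z)\le1$, and we choose it next.

**Step 4. Part 2.** Use this order and fix $\theta=\theta_j$. The process (5) is a martingale while the rule works on tasks with index above $\theta$, because these have $\varphi_\theta=\psi_\theta$. Let $\rho\ge0$ be the number of periods until no such task is available for the first time. Fatou's lemma gives
$$\mathbb E[e^{\theta\rho};\ \rho<\infty,\ \tau>\rho]\le\Psi_\theta(S).$$
All blocks opened at index $\theta$ follow consecutively after $\rho$, and they satisfy (8). So one of them opens in period $t+1$ with probability at most $e^{-\theta t}\Psi_\theta(S)$. Therefore
$$F^I(S,T)\le\sum_j\sum_{t<T}e^{-\theta_jt}\Psi_{\theta_j}(S)\,f_{j-1}(T-t-1)\le C\,T^{|X|}\max_je^{-\theta_jT}\Psi_{\theta_j}(S).$$
Inequality (1) completes the proof. ∎

### C.4 Proof of Proposition 3

Add the number of remaining uses to the state. The truncated technology is regular and has the same $F^*(S,T)$. A run stays within one arm, so it lasts at most $T$ periods. Theorem 1(2) gives the inequality.

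To compute the ranking, we adapt the largest-remaining-index method of Varaiya, Walrand, and Buyukkoc (1985). Let $\theta$ be the highest index not yet ranked, and suppose the set $U$ of states with higher index is known.

For each $x\notin U$, consider the trial that works on $x$ and continues while the arm's state is in $U$. Its root is at most $\gamma(x)$. If $\gamma(x)=\theta$, the trial is a bounded run, and (7) shows that its root is $\theta$. So the states with index $\theta$ are exactly those with the largest root.

The exponential of each root is the unique positive zero of a rational polynomial of degree at most $T$. Its coefficients come from $T$ matrix multiplications. Such algebraic numbers can be compared exactly in polynomial time, and there is at most one round per truncated state. ∎

### C.5 Proof of Proposition 4

**Part 1.** Take one approach of each length $d=1,\dots,\Delta$. Approach $d$ can succeed only on its $d$th and last use, where it fails with probability $q_d$. Choose
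$$0<q_d<\frac1\Delta\prod_{j<d}q_j .$$
Depth is finite, runs last at most $\Delta$ periods, and $F^*(S,T)\le q_T$ for $T\le\Delta$.

Along the unsuccessful history, a deterministic policy is a fixed schedule. Call it *late for $T$* if it completes no approach of length at least $T$ by period $T+\Delta-2$. We claim that every schedule is late for some $T\le\Delta$.

If it never completes approach $\Delta$, it is late for $\Delta$. Otherwise, let $d$ be the greatest length it completes before approach $\Delta$, with $d=0$ if there is none. No approach longer than $d$ is completed before period $d+\Delta$. So the schedule is late for $d+1$.

A randomized policy is therefore late for some fixed $T$ with probability at least $1/\Delta$. For that $T$,
$$F^\pi(S,T+\Delta-2)\ge\frac1\Delta\prod_{j<T}q_j>q_T\ge F^*(S,T).$$

**Part 2.** A copy of $x$ is available in each of the first $T$ periods, so $\pi$ does not touch a copy of $y$. Apply (1) with $\theta=\gamma(x)$ to the copies of $x$. This gives $F^\pi(S^T,T)\ge e^{-\gamma(x)T}$.

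For $0\le\theta<\gamma(y)$, take a trial of $y$ with multiplier at most one and length at most $d$. Repeat it on fresh copies. Then $e^{\theta t}\mathbf 1\{\tau>t\}$ is a supermartingale at the ends of trials. For $T\ge d$, stop at the first end after period $T-d$, which comes by period $T$. We obtain $F^*(S^T,T)\le e^{-\theta(T-d)}$. Let $T\to\infty$ and then $\theta\uparrow\gamma(y)$.

**Part 3.** Let the only doing task be safe with hazard $h<\mu$. By Proposition 5, whose proof does not use this result, the index rule thinks until it makes progress and then converts. Hence
$$e^{\mu T}F^I(S,T)=1+(1-e^{-\mu})\sum_{k=1}^Te^{\mu k-\nu(k-1)}\longrightarrow K .$$
Also $F^*(S,T)\le e^{-hT}$. Choose $T$ large and then $h$ close to $\mu$. ∎

### C.6 Proof of Theorem 2

Write $a_n=\mathbb P(N=n)$. On $\{\tau\ge t\}$, define
$$s_t:=(r_t-\gamma(x_t))^+,\qquad u_t:=\sum_{n\ge t}a_n\,L(S_t,n-t+1).$$
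Set both to zero on $\{\tau<t\}$ and when $\mathbb P(N\ge t)=0$. Let $\mathcal F_t$ be the history up to and including the choice of $x_t$, and put $v_t:=\mathbb P(\tau>N\ge t\mid\mathcal F_t)$.

An optimal policy almost surely cannot gain by switching to the index rule in period $t$. Theorem 1(3) therefore gives $v_t\le Ku_t$.

Apply Lemma 4 with horizon $n-t+1$, multiply by $a_n$, and sum over $n\ge t$. Using each of the two lower bounds in turn, we get
$$\mathbb E\big[a_t\mathbf 1\{\tau>t\}+u_{t+1}\mid\mathcal F_t\big]\ \ge\ u_t\,e^{s_t}\ \ge\ u_t+\frac{s_tv_t}{K}.$$
Take expectations and sum over $t$. Since $u_t\le\mathbb P(N\ge t)\to0$,
$$\mathbb P(\tau>N)\ \ge\ u_1+\frac1K\,\mathbb E\Big[\sum_{t=1}^Ns_t;\ \tau>N\Big].$$
Finally, $u_1\ge\mathbb P(\tau>N)/K$, and $\mathbb P(\tau>N)>0$ because hazards are bounded. Rearranging proves the claim. ∎

### C.7 Proof of Proposition 5

**Part 1.** Starting from a doing task $x$, the process $e^{h(x)t}\mathbf 1\{\tau>t\}$ is a submartingale. The one-period trial has multiplier one at $\theta=h(x)$. So $\gamma(x)=h(x)$ and $\varphi_{\gamma(x)}(x)=1$. The same submartingale bounds the index of every descendant by $h(x)$, so the run lasts one period.

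**Part 2.** Let $x$ be the thinking task. For $\theta\le\mu<\nu$, the conversion task has $\psi_\theta=0$. Thus $\varphi_\theta(x)=e^{\theta-\mu}\psi_\theta(x)$, which is below one for $\theta<\mu$.

At $\theta=\mu$, raising the value of $\psi_\mu$ at $x$ to one preserves $v\le e^\mu Mv$. By Lemma 1(1), $\psi_\mu(x)=1$, and so $\varphi_\mu(x)=1$. Hence $\gamma(x)=\mu$ and Assumption 1 holds.

Finally, $\kappa_1=e^\mu$ and $\kappa_k=(1-e^{-\mu})e^{\mu k-\nu(k-1)}$ for $k\ge2$. Summing gives $K$.

**Part 3.** A new idea has
$$\psi_\theta=\inf_{n\ge0}\exp\Big(\theta n-\sum_{a\le n}h_a\Big)=e^{-D(\theta)},\qquad D(\theta):=\sum_a(h_a-\theta)^+ .$$
For the thinking task, $\varphi_\theta=b(\theta)\psi_\theta$, where $b(\theta):=e^\theta(1-m+m\,\mathbb Ee^{-D(\theta)})$.

The function $b$ is continuous because $h_a\to0$. It is strictly increasing and unbounded, and $b(0)\le1$. So $b(\theta)=1$, which is (2), has a unique root $\theta^*$. As in part 2, $\varphi_\theta<1$ for $\theta<\theta^*$ and $\varphi_{\theta^*}=1$. ∎

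### C.8 Proof of Proposition 6

The inequality is trivial if $G_\delta(x)=0$. Otherwise take $0\le g<G_\delta(x)$ and set $\theta=-\ln(1-g)$. For a trial, let
$$b_t:=\mathbb E\big[1-q(x_t)-g;\ \sigma\ge t,\ \tau\ge t\big].$$
Some trial has $\sum_t\delta^tb_t>0$. Truncate it at a period $k$ that maximizes the partial sums. Then $\sum_{t=j}^k\delta^tb_t\ge0$ for every $j\le k$.

The weights $(e^\theta/\delta)^t$ are positive and nondecreasing, so summation by parts gives $\sum_{t\le k}e^{\theta t}b_t\ge0$. Telescoping $e^{\theta t}\mathbf 1\{\tau>t\}$ along the truncated trial gives
$$1-\mathbb E\big[e^{\theta\sigma};\tau>\sigma\big]=\sum_{t\le k}e^{\theta t}b_t\ge0 .$$
Thus $\gamma(x)\ge\theta$. Let $g\uparrow G_\delta(x)$.

For a doing task, both sides equal $1-q(x)$. ∎

# References

Ashkenazi-Golan, G., J. Flesch, A. Predtetchinski, and E. Solan (2020). "Reachability and Safety Objectives in Markov Decision Processes on Long but Finite Horizons." arXiv:1911.05578.

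Asmussen, S., P. Fiorini, L. Lipsky, T. Rolski, and R. Sheahan (2008). "Asymptotic Behavior of Total Times for Jobs That Must Start Over if a Failure Occurs." *Mathematics of Operations Research* 33.

Aumann, R. J. and R. Serrano (2008). "An Economic Index of Riskiness." *Journal of Political Economy* 116.

Berry, D. A. and B. Fristedt (1985). *Bandit Problems*. Chapman and Hall.

Carnehl, C. and J. Schneider (2021). "On Risk and Time Pressure: When to Think and When to Do." arXiv:2111.07451.

Dantzig, G. B. (1957). "Discrete-Variable Extremum Problems." *Operations Research* 5.

Denardo, E. V., H. Park, and U. G. Rothblum (2007). "Risk-Sensitive and Risk-Neutral Multiarmed Bandits." *Mathematics of Operations Research* 32.

Dumitriu, I., P. Tetali, and P. Winkler (2003). "On Playing Golf with Two Balls." *SIAM Journal on Discrete Mathematics* 16.

Fershtman, D. and A. Pavan. "Searching for Arms: Experimentation with Endogenous Consideration Sets." Working paper.

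Gittins, J. C. and D. M. Jones (1974). "A Dynamic Allocation Index for the Sequential Design of Experiments." In *Progress in Statistics*. North-Holland.

Goel, A., S. Khanna, and B. Null (2009). "The Ratio Index for Budgeted Learning, with Applications." arXiv:0810.0558.

Guha, S. (2026). "Budgeted Bayesian Bandits for Future Utilization." arXiv:2610.24156.

Guha, S. and K. Munagala (2013). "Approximation Algorithms for Bayesian Multi-Armed Bandit Problems." arXiv:1306.3525.

Gupta, A., R. Krishnaswamy, M. Molinaro, and R. Ravi (2011). "Approximation Algorithms for Correlated Knapsacks and Non-Martingale Bandits." *Proceedings of FOCS*.

Ma, W. (2018). "Improvements and Generalizations of Stochastic Knapsack and Markovian Bandits Approximation Algorithms." *Mathematics of Operations Research* 43.

Shperberg, S. S., A. Coles, B. Cserna, E. Karpas, W. Ruml, and S. E. Shimony (2019). "Allocating Planning Effort When Actions Expire." *Proceedings of AAAI*.

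Varaiya, P., J. Walrand, and C. Buyukkoc (1985). "Extensions of the Multiarmed Bandit Problem: The Discounted Case." *IEEE Transactions on Automatic Control* 30.

Weber, R. (1992). "On the Gittins Index for Multiarmed Bandits." *Annals of Applied Probability* 2.

Weiss, G. (1988). "Branching Bandit Processes." *Probability in the Engineering and Informational Sciences* 2.

Wu, N. (2026). "Solving Problems of Unknown Difficulty." arXiv:2604.00156.
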